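# On heavy and light spectral tails of random hierarchical networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, with proofs and for every branching number $p\ge2$, the spectral tails of the random block-hierarchical matrices of Avetisov, Chertovich, Nechaev and Vasilyev. For Gaussian elements of width $p^{-\nu\gamma}$ on level $\gamma$ and any $\nu<1$, the spectral density satisfies $\rho(\lambda)=|\lambda|^{-(2-\nu)/(1-\nu)}[\Phi(|\lambda|)+o(1)]$. The amplitude $\Phi$ is positive and log-periodic, and it is not always constant. For $\nu\ge1$, where the tail was left open, we prove $\ln\rho(\lambda)\sim-\lambda^2/\kappa(\nu)$ and compute $\kappa$ explicitly. It equals $1-1/p$ at $\nu=1$ and has infinitely many kinks accumulating there. For networks with link probabilities $p^{-\mu\gamma}$, the integrated tail is an explicit staircase of order $|\lambda|^{-1-\mu}$.

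## I. Introduction

The spectrum of the adjacency matrix is a standard probe of the architecture of a network. Independent links produce a bulk with a sharp edge, whereas structure on many scales can produce slowly decaying tails. Hierarchical models offer a simple setting in which to ask when such tails appear.

Avetisov, Chertovich, Nechaev and Vasilyev [1] studied Parisi matrices with zero diagonal and an independent random value in each block. For Bernoulli values they observed numerically a tail $|\lambda|^{-\chi(\mu)}$, without a formula for $\chi$. For Gaussian values with $0<\nu<1$ they predicted the exponent $(2-\nu)/(1-\nu)$, using a guessed expression for the eigenvalues and a self-averaging hypothesis supported by simulations. They left the range $\nu\ge1$ open. We know of no later proof of the prediction and no result on this range.

The closest solved models have eigenvectors that do not depend on the disorder. This holds for translation-invariant Parisi matrices [2,3], and for kinetic matrices and hierarchical Laplacians with random rates [4–6]. Other work treats a fixed hierarchical operator with a random potential [7], or blocks filled with independent elements [8]. In the ensemble of [1], different levels do not commute, and the eigenvalues are not monotone in the random variables.

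Our main idea is to delete a sparse set of couplings so that the remaining matrix has no spectrum near $\lambda$. The density at $\lambda$ is then bounded by the rarity of the deleted couplings. This is an adaptive form of the dilation method for Wegner estimates, due to Klopp [9] and Hislop and Klopp [10]. A matching lower bound comes from a Gaussian Poincaré inequality. For the Anderson model, pointwise lower bounds and tail upper bounds on the density were obtained in [11,12] by other methods. Deriving log-periodicity from self-similarity up to finite rank is familiar from Laplacians on fractals [13].

## II. Counting the eigenvalues of random block-hierarchical matrices

Label $N=p^\Gamma$ points by the leaves of a $p$-ary tree. A node $v$ of level $|v|=\gamma$ lies above $p^\gamma$ leaves and has children $v_1,\dots,v_p$. We write $w\le v$ if $w$ is $v$ or a descendant of $v$. Sums over nodes omit the leaves unless stated otherwise.

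Attach independent variables $t_v$ to the nodes. Put $T_{jj}=0$ and $T_{jk}=t_v$, where $v$ is the lowest common ancestor of $j\ne k$. Let $T_v$ be the restriction of $T$ to the leaves below $v$, let $e_v$ be the normalized indicator of those leaves, and put $P_v=e_ve_v^\top$. Then

$$T=\sum_v a_vA_v,\qquad a_v=p^{|v|-1}t_v,\qquad A_v=\sum_{i\ne i'}e_{v_i}e_{v_{i'}}^\top=pP_v-\sum_iP_{v_i}.\tag{1}$$

The nonzero eigenvalues of $A_v$ are $p-1$, on $e_v$, and $-1$, with multiplicity $p-1$. The $A_v$ of one level have disjoint supports, so that level has norm $(p-1)\max|a_v|$.

Let $K(\lambda;M)$ be the number of eigenvalues of $M$ above $\lambda$. A perturbation of rank $r$ changes $K$ by at most $r$, and a perturbation of norm $\varepsilon$ moves each eigenvalue by at most $\varepsilon$. Hence, for a node $v$ of level $\gamma$,

$$\Delta_\gamma(\lambda)=K(\lambda;T_v)-\sum_iK(\lambda;T_{v_i})$$

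satisfies $|\Delta_\gamma|\le p$. Summing over the tree gives, for $\lambda>0$,

$$\mathcal N_\Gamma(\lambda):=\frac1N\,\mathbb E K(\lambda;T)=\sum_{\gamma=1}^\Gamma p^{-\gamma}\,\mathbb E\Delta_\gamma(\lambda).\tag{2}$$

This converges uniformly to a limit $\mathcal N(\lambda)$. The same holds for $-T$, with limit $\mathcal N^-$. So the averaged spectral measures converge to a probability measure.

**The Bernoulli network.** Let $t_v=1$ with probability $q_\gamma=p^{-\mu\gamma}$, $\mu>0$, and $t_v=0$ otherwise. Adding level $\gamma$ changes the averaged measure by a finitely supported measure of total variation at most $2q_\gamma$. The limit is therefore purely atomic.

If $t_v=0$, then $\Delta_\gamma=0$. If $t_v=1$, then $T_v=p^{\gamma-1}A_v+\bigoplus_iT_{v_i}$, where

$$\mathbb E\|T_{v_i}\|^2\le\mathbb E\operatorname{tr}T_{v_i}^2\le p^{\gamma-1}\sum_{j<\gamma}p^jq_j=o(p^{2\gamma}).$$

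Fix $k$ and $y>0$, with $y$ not an eigenvalue of $p^{k-1}A_v$. As $n\to\infty$, it follows that $\mathbb E[\Delta_{n+k}(yp^n)\mid t_v=1]\to K(y;p^{k-1}A_v)$. Terms with $p^k\le y$ vanish, because $\|T_v\|<p^\gamma$. Dominated convergence in (2), applied to $T$ and $-T$, gives for every $1/p<x<1$

$$\boxed{\ \mathcal N\big((p-1)xp^n\big)\sim\frac{p^{-(1+\mu)n}}{p^{1+\mu}-1},\qquad \mathcal N^-(xp^n)\sim\frac{(p-1)\,p^{-(1+\mu)n}}{p^{1+\mu}-1}.\ }\tag{3}$$

Both tails are staircases. The density averaged over $[\lambda,p^2\lambda]$ is of order $\lambda^{-\chi}$ with $\chi(\mu)=2+\mu$.

**The Gaussian ensemble.** From now on $t_v$ has density proportional to $\exp(-t^2/\sigma_\gamma^2)$ with $\sigma_\gamma=p^{-\nu\gamma}$, as in [1]. Thus

$$a_v=b_\gamma g_v,\qquad b_\gamma=\frac{R^\gamma}{\sqrt2\,p},\qquad R=p^{1-\nu},$$

with standard normal $g_v$. By symmetry it suffices to treat $\lambda>0$. A fixed $\lambda>0$ is almost surely not an eigenvalue of any principal submatrix, since the characteristic polynomial at $\lambda$ is a nonzero polynomial in $g$. Positive constants $c,C$ never depend on $\lambda$ or $\Gamma$.

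Let $f\ge0$ be smooth with compact support in $(0,\infty)$, and put

$$U=\int f(\lambda)K(\lambda;T)\,d\lambda,\qquad\text{so that}\qquad \partial_{g_v}U=b_{|v|}\operatorname{tr}[A_vf(T)].$$

Let $T^{>j}$ be the part of (1) with $|v|>j$. We sum the identity $\mathbb E[g_w\partial_{g_w}U]=\mathbb E[(g_w^2-1)U]$ over $|w|>j$ and expand $K$ as in (2). The increment at $v$ depends only on the $g_w$ with $w\le v$, so

$$\frac1N\mathbb E\operatorname{tr}[T^{>j}f(T)]=\int fH_\Gamma^j,\qquad H_\Gamma^j(\lambda)=\sum_{\gamma=j+1}^\Gamma p^{-\gamma}\,\mathbb E[Y_\gamma^j\Delta_\gamma(\lambda)],\tag{4}$$

where

$$Y^j_\gamma=\sum_{w\le v,\ |w|>j}(g_w^2-1),\qquad \mathbb E(Y_\gamma^j)^2\le2p^{\gamma-j}.\tag{5}$$

The terms of (4) are continuous in $\lambda$, and by (5) the series converges uniformly as $\Gamma\to\infty$. Take $j=0$. On $\lambda>0$, the averaged measure then has the continuous density $\rho_\Gamma=H_\Gamma^0/\lambda$, and its limit has the continuous density $\rho=H_\infty^0/\lambda$. Moreover $\lambda|\rho_\Gamma-\rho|\le CN^{-1/2}$.

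**An upper bound by deletion.** For each $v$, let $r_v\in[0,\infty]$ be a function of the variables $g_w$, $w\ne v$. Let $D$ be a random set of nodes such that $|g_v|\ge r_v$ whenever $v\in D$. Put

$$T^D=\sum_{v\in D}a_vA_v,\qquad \omega(r)=\sup_{x\ge r}xe^{-x^2/2},\qquad \Omega=\frac1N\sum_v\mathbb E\,\omega(r_v),$$

with $\omega(\infty)=0$. Note that $\omega(r)\le C_\theta e^{-\theta r^2/2}$ for each $0<\theta<1$. We claim that

$$\frac1N\left|\mathbb E\operatorname{tr}[T^Df(T)]\right|\le2p\,\Omega\int f.\tag{6}$$

Fix all variables except $g_v$. For all but finitely many $\lambda$, $\det(\lambda-T)$ is a nonzero polynomial in $g_v$ of degree at most $p$. The count $K(\lambda;T)$ is constant between its roots. On each side of a root it jumps by at most the dimension of the kernel, which is at most the multiplicity of the root. Its total variation in $g_v$ is therefore at most $2p$, and $\int|\partial_{g_v}U|\,dg_v\le2p\int f$. Since $\operatorname{tr}[T^Df(T)]=\sum_{v\in D}g_v\partial_{g_v}U$, integration against the Gaussian weight proves (6).

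If $T-T^D\le\Lambda$ in every realization, then $\operatorname{tr}[T^Df(T)]\ge\operatorname{tr}[(T-\Lambda)f(T)]$. Therefore

$$\rho_\Gamma(\lambda)\le\frac{2p\,\Omega}{\lambda-\Lambda}\qquad(\lambda>\Lambda>0).\tag{7}$$

**A lower bound from one block.** Fix $\lambda$ and a node $V$ of level $\ell$. Suppose that for every real $\Sigma$ there are two events, each of probability at least $Q$, on which $K(\lambda;T_V+\Sigma P_V)$ takes values in disjoint sets. We claim that

$$\rho(\lambda)\ge\frac{c\,Q\,p^{-\ell}}{b_1+\dots+b_\ell},\tag{8}$$

with $c$ depending only on $p$.

We use the inequality $\mathbb E|F-\mathbb EF|\le\sqrt{\pi/2}\,\mathbb E|\nabla F|$, valid for Lipschitz functions of a standard Gaussian vector in any dimension [14]. Apply it to $U$ as a function of the $g_w$, $w\le V$, and write $\mathbb E_V$ for the average over these variables. Disjointness of supports gives $\sum_{|w|=\gamma}|\operatorname{tr}[A_wf(T)]|\le(p-1)\operatorname{tr}f(T)$. Sum over the $Np^{-\ell}$ nodes of level $\ell$ and let $f$ tend to the delta function at $\lambda$. This gives

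$$p^{-\ell}\,\mathbb E\big|K(\lambda;T)-\mathbb E_VK(\lambda;T)\big|\le C(b_1+\dots+b_\ell)\,\rho_\Gamma(\lambda).\tag{9}$$

The block $T_V$ is coupled to the complementary block $T'$ by a rank-one matrix $e_Vz^\top$. Additivity of inertia under Schur complements gives

$$K(\lambda;T)=K(\lambda;T')+K(\lambda;T_V+\Sigma P_V),\qquad \Sigma=z^\top(\lambda-T')^{-1}z.$$

Both $T'$ and $\Sigma$ are independent of $T_V$. Conditionally on the outside variables, $K(\lambda;T)$ thus differs from any given integer with probability at least $Q$. Taking the integer nearest to its conditional mean shows that the expectation in (9) is at least $Q/2$. This proves (8).

## III. "Log-periodic" heavy tails for $\nu<1$

Let $\nu<1$ and $\alpha=1/(1-\nu)$, so that $R>1$ and $R^\alpha=p$. We prove that there are $\delta>0$ and a continuous, strictly positive function $\Phi$ with $\Phi(R\lambda)=\Phi(\lambda)$ such that

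$$\boxed{\ \rho_\Gamma(\lambda)=|\lambda|^{-\frac{2-\nu}{1-\nu}}\Big[\Phi(|\lambda|)+O\big(|\lambda|^{-\delta}\big)+O\big((|\lambda|/N^{1-\nu})^{\delta}\big)\Big]\ }\tag{10}$$

uniformly in $\Gamma$ and $|\lambda|\ge1$. For the limit $\rho$ the last error is absent. Since $\lambda\rho_\Gamma$ is bounded, we may assume that $\lambda$ is large. Define $n$ by $b_n\le\lambda<b_{n+1}$, so that $p^{-n}\asymp\lambda^{-\alpha}$.

**The order of magnitude.** Put $r_v=0$ above level $n$, and $r_v=\varepsilon R^{k/2}$ on level $n-k$, $k\ge0$. Let $D=\{v:|g_v|\ge r_v\}$. For a small fixed $\varepsilon$,

$$\|T-T^D\|\le(p-1)\varepsilon b_n\sum_{k\ge0}R^{-k/2}\le\frac\lambda2.$$

Since $\sum_kp^k\omega(\varepsilon R^{k/2})<\infty$, we have $\Omega\le Cp^{-n}$. By (7),

$$\rho_\Gamma(\lambda)\le C\lambda^{-1-\alpha}\quad\text{for all }\Gamma.\tag{11}$$

For the converse take $|V|=n$. The event that $|g_w|<r_w$ for all $w\le V$ has probability at least $\prod_{k\ge0}\mathbb P(|g|<\varepsilon R^{k/2})^{p^k}>0$. On it, $K(\lambda;T_V)=0$.

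Define a second event by replacing the condition at three nodes of level $n-2$ with $g_w>2R^3$. Its probability is also bounded below. On it, $a_w>2\lambda$ at these nodes, so $K(\lambda;T_V)\ge3$. After adding $\Sigma P_V$, the counts on the two events are at most 1 and at least 2. Hence (8) gives

$$\rho(\lambda)\ge c\lambda^{-1-\alpha}.\tag{12}$$

**Uniform continuity on the logarithmic scale.** Let $m\ge1$ and $j=\max(n-m,0)$. Take $r_v=R^{(n-|v|)/2}$ for $|v|\le j$, take $r_v=\infty$ otherwise, and again let $D=\{v:|g_v|\ge r_v\}$. Then

$$\|T-T^{>j}-T^D\|\le C\lambda R^{-m/2},\qquad \Omega\le p^{-n}\sum_{k\ge m}p^k\omega(R^{k/2})\le Cp^{-n}R^{-m/2}.$$

Together with (4), (6) and (11), this yields

$$|x\rho_\Gamma(x)-H^j_\Gamma(x)|\le Cp^{-n}R^{-m/2}\qquad(\lambda\le x\le2\lambda).\tag{13}$$

Put $x=(1+\eta)\lambda$ with $0<\eta\le1$. We can have $\Delta_\gamma(x)\ne\Delta_\gamma(\lambda)$ only if $T_v$ or some $T_{v_i}$ has an eigenvalue in $(\lambda,x]$. By (11), this has probability at most $C\min(1,p^{\gamma-n}\eta)\le C(p^{\gamma-n}\eta)^{1/2}$. The Cauchy–Schwarz inequality and (5) give

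$$|H^j_\infty(x)-H^j_\infty(\lambda)|\le C\sum_{\gamma>j}p^{-\gamma}p^{(\gamma-j)/2}(p^{\gamma-n}\eta)^{1/4}\le Cp^{-n}p^{3m/4}\eta^{1/4}.$$

Choose $m$ with $p^m\asymp\eta^{-1/6}$ and use (13). With $\beta=\min\{1/8,(1-\nu)/12\}$,

$$|x\rho(x)-\lambda\rho(\lambda)|\le C\lambda^{-\alpha}\eta^\beta.\tag{14}$$

**Self-similarity.** On a tree of height $\Gamma+1$, the matrix $T^{>1}$ vanishes on the orthogonal complement of $\{e_v:|v|=1\}$. In the basis formed by these vectors, it is distributed as $R$ times the matrix of height $\Gamma$. Its limiting normalized count above $R\lambda$ is therefore $\mathcal N(\lambda)/p$.

Level 1 has norm at most $\sqrt\lambda$ once we remove the terms with $(p-1)|a_v|>\sqrt\lambda$. Their mean total rank is at most $CNe^{-c\lambda}$. Hence

$$\mathcal N(R\lambda+\sqrt\lambda)-Ce^{-c\lambda}\le\frac{\mathcal N(\lambda)}p\le\mathcal N(R\lambda-\sqrt\lambda)+Ce^{-c\lambda}.$$

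By (11), $|p\,\mathcal N(R\lambda)-\mathcal N(\lambda)|\le C\lambda^{-\alpha-1/2}$. On the other hand, (14) gives

$$\frac{\mathcal N(\lambda)-\mathcal N((1+\eta)\lambda)}{\ln(1+\eta)}=\lambda\rho(\lambda)+O(\lambda^{-\alpha}\eta^\beta).$$

Apply this at $\lambda$ and at $R\lambda$, with $\eta=\lambda^{-1/4}$. The function $\Phi_0(\lambda)=\lambda^{1+\alpha}\rho(\lambda)$ then satisfies

$$|\Phi_0(R\lambda)-\Phi_0(\lambda)|\le C\lambda^{-\beta/4}.$$

Thus $\Phi(\lambda)=\lim_k\Phi_0(R^k\lambda)$ exists locally uniformly, and $\Phi_0-\Phi=O(\lambda^{-\beta/4})$. The limit is continuous and invariant under $\lambda\to R\lambda$, and it is positive by (12). This proves (10) for $\rho$.

For finite $\Gamma\le n$, (10) follows from (11). For $\Gamma>n$, take $m=\lceil(\Gamma-n)/2\rceil$. By (5), $|H^j_\infty-H^j_\Gamma|\le Cp^{-(\Gamma+j)/2}$, so (13) gives

$$\lambda|\rho_\Gamma(\lambda)-\rho(\lambda)|\le Cp^{-n}\big(R^{(n-\Gamma)/4}+p^{(n-\Gamma)/4}\big).$$

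Since $R^{n-\Gamma}\asymp\lambda/N^{1-\nu}$, the proof of (10) is complete.

**The amplitude cannot in general be replaced by a constant.** If $\Phi$ were constant, we would have

$$\mathcal N(x\lambda)/\mathcal N(\lambda)\to x^{-\alpha}\qquad(\lambda\to\infty)\tag{15}$$

for every $x>0$. We show that this fails in two regimes.

First fix $\nu<1$ and let $p$ be large. Regroup (1) as $T=\sum z_vP_v$, now including the leaves, with $z_v=pa_v-a_{\text{parent}(v)}$ and missing terms set to zero. For $1\le\gamma<\Gamma$, $z_v$ is Gaussian with standard deviation $d_\gamma=b_\gamma\sqrt{p^2+R^2}$. At the leaves the standard deviation is at most $d_0$.

The terms above level $n$ have rank at most $2Np^{-n-1}$. On level $n-k$, $k\ge1$, remove the terms with $|z_v|>\varepsilon2^{-k}d_n$. Their mean rank is at most

$$Np^{-n}\sum_{k\ge1}p^k\,\mathbb P\big(|g|>\varepsilon(R/2)^k\big)=o(Np^{-n})\qquad(p\to\infty).$$

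What remains below level $n$ has norm at most $\varepsilon d_n$, and level $n$ itself has nonzero eigenvalues $z_v$. Hence $p^n\mathcal N(xd_n)\to\mathbb P(g>x)$ as $p\to\infty$, uniformly in $n$. For large $p$ this contradicts (15) at any fixed $x$ with $x^{-\alpha}\,\mathbb P(g>1)>1$.

Next fix $p$ and let $\nu\to-\infty$, so that $R\to\infty$. The same truncation, applied to (1), leaves the levels below $n$ with norm at most $b_n/2$ and removes mean rank $o(Np^{-n})$. The matrix $T^{>n-1}$ has rank at most $Np^{1-n}$. For each $v$ of level $n$, it has the eigenvector $e_{v_1}-e_{v_2}$ with eigenvalue $-a_v$. Thus

$$\mathcal N(b_n)\le Cp^{-n},\qquad \mathcal N(b_n)-\mathcal N(4b_n)\ge cp^{-n},$$

with $c,C$ independent of $n$ and $\nu$. Since $4^{-\alpha}\to1$, (15) fails for all sufficiently negative $\nu$.

## IV. "Light tails" and rare blocks for $\nu\ge1$

For $|v|=n$, the variable $(e_v,Te_v)$ is centered Gaussian with variance

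$$S_n=(p-1)^2\sum_{\gamma=1}^np^{\gamma-n}b_\gamma^2=\frac{S_{n-1}}p+(p-1)^2b_n^2,\qquad S_0=0.$$

Put $S=\sup_nS_n$ and $\kappa=2S$. We prove that for every $\nu\ge1$

$$\boxed{\ \lim_{|\lambda|\to\infty}\frac{\ln\rho(\lambda)}{\lambda^2}=-\frac1\kappa,\qquad \kappa=\Big(1-\frac1p\Big)^2\sup_{n\ge1}\ p^{-n}\sum_{\gamma=1}^np^{(3-2\nu)\gamma}.\ }\tag{16}$$

**The lower bound.** Fix $k\ge1$ and $0<\varepsilon<1$. Take nodes $v\le V$ of levels $k$ and $k+L$, with $L$ large and fixed. Put $\zeta=(e_v,e_V)^2=p^{-L}$ and $\eta=4\zeta/\varepsilon$. We compare three configurations of the variables below $V$.

1. The first is $g=0$.
2. The second has $g_w=(1+\varepsilon)b_{|w|}(e_v,A_we_v)/S_k$ for $w\le v$ and zeros elsewhere. Its squared length is $(1+\varepsilon)^2/S_k$. Below $v$ these values depend only on the level, so the resulting matrix $M$ satisfies $Me_v=(1+\varepsilon)e_v$. On the plane spanned by $e_v,e_V$, it acts as $(1+\varepsilon)P_v$.
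3. The third gives the matrix $M'=-\frac{2\eta}{p-1}\sum_{w\le V,\,|w|=1}A_w$. Here $M'e_V=-2\eta e_V$ and $\|M'\|=2\eta$. Its squared length is $O(p^{k-L}\varepsilon^{-2})$, which is below $1/S_k$ for large $L$.

Put $s=\Sigma/\lambda$ and $s_0=1+\eta$. If $s\le s_0$, then $M'+sP_V\le M'+s_0P_V<1$. The unit vector of the plane orthogonal to $e_V$ gives $M+sP_V$ the Rayleigh quotient $(1+\varepsilon)(1-\zeta)>1$. So the third and second configurations have, respectively, no eigenvalue and at least one eigenvalue above 1.

If $s\ge s_0$, then $sP_V$ has one eigenvalue above 1. On the plane, $M+s_0P_V-1$ has trace $\varepsilon+\eta>0$ and determinant $\varepsilon\eta-(1+\varepsilon)(1+\eta)\zeta>0$. So $M+sP_V$ has at least two eigenvalues above 1.

These conclusions survive small perturbations, uniformly in $s$. In (8) we may therefore use the events that $g$ lies in a unit ball around $\lambda$ times one of the three configurations. Each has probability at least $\exp[-(1+\varepsilon)^2\lambda^2/(2S_k)-O(\lambda)]$. Since $\varepsilon$ and $k$ are arbitrary, $\liminf\lambda^{-2}\ln\rho\ge-1/\kappa$.

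For the upper bound we construct, for every $\kappa'>\kappa$ and all large $\Lambda$, a deletion rule with

$$T-T^D\le\Lambda,\qquad \Omega\le Ce^{-\Lambda^2/\kappa'}\quad\text{for all large }\Gamma.\tag{17}$$

Here $C$ does not depend on $\Lambda$ or $\Gamma$. Then (7) with $\Lambda=\lambda-1$ completes the proof of (16).

**Deletion for $\nu>1$.** We first show that

$$\sum_{w\le v}b_{|w|}^2(\psi,A_w\psi)^2\le\tilde S_\gamma\|\psi\|^4,\qquad \tilde S_\gamma=\max_{k\le\gamma}S_k,\quad\gamma=|v|.\tag{18}$$

Let $\psi$ be a unit vector supported below $v$. Let $m_i$ be its squared norm below $v_i$, and put $z=\sum m_i^2\in[1/p,1]$. By Cauchy–Schwarz,

$$(\psi,A_v\psi)^2\le p(p-1)\sum_{i\ne i'}m_im_{i'}=p(p-1)(1-z).$$

By induction, the left side of (18) is at most

$$\tilde S_{\gamma-1}z+p(p-1)b_\gamma^2(1-z)\le\max\Big\{\tilde S_{\gamma-1},\ \frac{\tilde S_{\gamma-1}}p+(p-1)^2b_\gamma^2\Big\}.$$

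If $\tilde S_{\gamma-1}=S_k$ with $k<\gamma$, the second entry is at most $S_{k+1}$, because $b_\gamma\le b_{k+1}$. This proves (18). By Cauchy–Schwarz again, $\|T_v\|^2\le S\sum_{w\le v}g_w^2$.

Given $\varepsilon$, fix $n$ with $(p-1)\sum_{\gamma>n}b_\gamma\le\varepsilon\sqrt S$. Above level $n$, delete $v$ if $|g_v|\ge r_v:=\Lambda/\sqrt S$. For each $V$ of level $n$, delete all $v\le V$ if $S\sum_{w\le V}g_w^2>(1-\varepsilon)^2\Lambda^2$. For these nodes we may take

$$r_v^2=\Big[\frac{(1-\varepsilon)^2\Lambda^2}S-\sum_{w\le V,\ w\ne v}g_w^2\Big]_+.$$

Then $\|T-T^D\|\le\Lambda$. Since $\mathbb Ee^{\theta g^2/2}<\infty$ and $n$ is fixed, every node satisfies $\mathbb E\,\omega(r_v)\le C\exp[-\theta(1-\varepsilon)^2\Lambda^2/(2S)]$. Taking $\theta$ near 1 and $\varepsilon$ small proves (17).

**Deletion at the critical point $\nu=1$.** Now all $b_\gamma$ are equal, so the high levels are no longer a small perturbation. Rescale $T$ so that $b_\gamma=1$ and $S=p(p-1)$. Fix constants

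$$S'>S,\qquad 1-\frac1p<\tau<\ln p,\qquad c_0=\sqrt{1-\frac{\tau}{\ln p}},\qquad 0<\varepsilon<\frac{c_0}2,$$

and put $\gamma_*=\lfloor\Lambda^2/(2S'\ln p)\rfloor$.

We define numbers $h_v$ from the leaves upward, by a truncated version of the usual resolvent recursion on a tree. At the leaves $h_v=\Lambda$. For $|v|=\gamma$, put $\bar h_\gamma=\mathbb Eh_v$ and $u_v=\bar h_\gamma-h_v$. Abbreviate $\bar h=\bar h_{\gamma-1}$ and $u_i=u_{v_i}$. Set

$$Sr_v^2=\Big[(\bar h-\varepsilon\Lambda)^2-\sum_iu_i^2\Big]_+\quad(\gamma\le\gamma_*),\qquad r_v=0\quad(\gamma>\gamma_*).\tag{19}$$

Let $D=\{v:|g_v|\ge r_v\}$ and $\tilde g_v=g_v\mathbf 1_{v\notin D}$. With $J$ the $p\times p$ matrix of ones and $e=p^{-1/2}(1,\dots,1)$, put

$$X=\operatorname{diag}(u_i)+\tilde g_v(J-I),\qquad h_v=\big(e,(\bar h-X)^{-1}e\big)^{-1}.\tag{20}$$

We check inductively that the spectrum of $\bar h-X$ and the number $h_v$ lie in $[\varepsilon\Lambda,2\Lambda]$, and that $\bar h_\gamma\le\Lambda$. If $v\in D$, then $\bar h-X=\operatorname{diag}(h_{v_i})$. Otherwise

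$$\|X\|^2\le\operatorname{tr}X^2=\sum u_i^2+Sg_v^2<(\bar h-\varepsilon\Lambda)^2.$$

In both cases $h_v$ is a weighted harmonic mean of the eigenvalues of $\bar h-X$. Finally, $h_v\le\bar h-(e,Xe)$ and $\mathbb EX=0$, so $\bar h_\gamma\le\bar h_{\gamma-1}$.

A second induction gives $\Lambda-(T-T^D)_v\ge h_vP_v$. Indeed, with $x_i=(e_{v_i},\psi)$, the quadratic form of the left side is at least $(x,(\bar h-X)x)\ge h_v(e,x)^2$, and $(e,x)=(e_v,\psi)$. In particular $T-T^D\le\Lambda$.

The essential estimate is that, for large $\Lambda$ and all $\gamma\le\gamma_*$,

$$\bar h_\gamma^2\ge\Lambda^2-2\tau S'\gamma,\qquad \mathbb Ee^{su_v}\le e^{S's^2/2}\quad(s\in\mathbb R).\tag{21}$$

This is trivial for $\gamma=0$. Assume it on level $\gamma-1$, so that $c_0\Lambda\le\bar h\le\Lambda$. All constants below are independent of $\gamma$ and $\Lambda$. Put $Z=\sum u_i^2/S'+g_v^2$. Averaging the second inequality over a Gaussian $s$ and using independence gives

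$$\mathbb Ee^{\theta Z/2}\le(1-\theta)^{-(p+1)/2}\qquad(0<\theta<1).\tag{22}$$

Deletion of $v$ forces $Z\ge c_0^2\Lambda^2/(4S')$, so it has probability at most $Ce^{-c\Lambda^2}$.

*The mean.* Let $\mathcal C$ be the compact set of matrices $X'=\operatorname{diag}(u)+g(J-I)$ for which $1-X'$ has spectrum in $[\varepsilon,2/c_0]$. It contains $X/\bar h$, and the function $(e,(1-X')^{-1}e)^{-1}$ is smooth on it. Put $y=\bar h-h_v$ and $\bar u=\sum u_i/p$. Since $(e,X^2e)-(e,Xe)^2=p^{-1}\sum(u_i-\bar u)^2$, Taylor expansion gives

$$y=\bar u+(p-1)\tilde g_v+\frac{\sum_i(u_i-\bar u)^2}{p\bar h}+O\Big(\frac{Z^{3/2}}{\Lambda^2}\Big).\tag{23}$$

By (21), $\mathbb Eu_i^2\le S'$. Hence $0\le\mathbb Ey\le(1-1/p)S'/\bar h+O(\Lambda^{-2})$. For large $\Lambda$ we obtain $\bar h_\gamma^2\ge\bar h^2-2\bar h\,\mathbb Ey\ge\bar h^2-2\tau S'$. This is the first part of (21).

*A strict contraction.* There is a constant $S''<S'$ such that

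$$y^2\le S''Z.\tag{24}$$

By homogeneity, and since $|\tilde g_v|\le|g_v|$, it suffices to set $\bar h=1$ and bound the ratio $y^2/(\sum u_i^2/S'+g^2)$ on $\mathcal C\setminus\{0\}$.

- If $g\ne0$, the ratio is below $S'$, because $y^2\le\|X\|^2\le\sum u_i^2+Sg^2$.
- If $g=0$, then $1-y$ is the harmonic mean of the $1-u_i$. Thus $|y|\le\max|u_i|$, with equality only if all $u_i$ coincide. So $y^2<\sum u_i^2$, and the ratio is again below $S'$.
- As $X\to0$, we have $y=\bar u+(p-1)g+O(\|X\|^2)$. By Cauchy–Schwarz, the upper limit of the ratio is at most $\hat S:=S'/p+(p-1)^2$. This is below $S'$, because $S'>p(p-1)$.

Compactness now gives (24).

*The fluctuations.* We have $u_v=y-\mathbb Ey$. Fix $S''/S'<\theta<1$. By (24), $sy\le S''s^2/(2\theta)+\theta Z/2$, so (22) gives

$$\mathbb Ee^{su_v}\le C\exp\Big(\frac{S''s^2}{2\theta}+|s|\Big).$$

This is at most $e^{S's^2/2}$ once $|s|$ exceeds a constant $s_1$.

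For $|s|\le s_1$, compare $u_v$ with $u^0=\bar u+(p-1)g_v$, which satisfies $\mathbb Ee^{su^0}\le e^{\hat Ss^2/2}$. Both variables are centered and bounded by $C(1+\sqrt Z)$. By (23) and the bound on the deletion probability, their $L^2$ distance is $O(1/\Lambda)$. By (22) and Cauchy–Schwarz, the second derivatives of their moment generating functions differ by $O(1/\Lambda)$ on $[-s_1,s_1]$. Hence, for large $\Lambda$,

$$\mathbb Ee^{su_v}\le e^{\hat Ss^2/2}+\frac{Cs^2}\Lambda\le e^{S's^2/2}.$$

This completes the induction for (21).

*Summation over levels.* Let $0<\theta<1$ be arbitrary and put $\theta'=\theta(1-\varepsilon/c_0)^2$. For $\gamma\le\gamma_*$, (19) implies

$$r_v^2\ge\frac{(1-\varepsilon/c_0)^2\,\bar h^2}{S'}-Z.$$

By (21) and (22), $\mathbb E\,\omega(r_v)\le C\exp[-\theta'\Lambda^2/(2S')+\tau\gamma]$. Therefore

$$\Omega\le Ce^{-\theta'\Lambda^2/(2S')}\sum_{\gamma\ge1}p^{-\gamma}e^{\tau\gamma}+Cp^{-\gamma_*}\le Ce^{-\theta'\Lambda^2/(2S')}.$$

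The series converges because $\tau<\ln p$. Taking $S'$ near $S$, $\theta$ near 1 and $\varepsilon$ small proves (17), and with it (16).

**The largest eigenvalue.** If $D$ is empty, then $T\le\Lambda$. Since $\mathbb P(|g|\ge r)\le2\omega(r)$, (17) gives $\mathbb P(\lambda_{\max}>\Lambda)\le CNe^{-\Lambda^2/\kappa'}$. Conversely, $\lambda_{\max}\ge\max_{|v|=k}(e_v,Te_v)$, a maximum of $Np^{-k}$ independent Gaussians of variance $S_k$. Thus, for every $\nu\ge1$,

$$\frac{\lambda_{\max}}{\sqrt{\ln N}}\longrightarrow\sqrt\kappa\qquad\text{in probability}.\tag{25}$$

**A cascade of transitions.** Direct computation gives

$$\frac{S_{n+1}}{S_n}=\frac1p\Big(1+\frac1{G_n}\Big),\qquad G_n(\nu)=\sum_{k=1}^np^{-(3-2\nu)k}.$$

The function $G_n$ increases in both $n$ and $\nu$, and $(p-1)G_n(1)=1-p^{-n}$. So the equations $(p-1)G_n(\nu_n)=1$ define a sequence $\nu_1>\nu_2>\dots$ tending to 1. For $\nu_n<\nu<\nu_{n-1}$, with $\nu_0=\infty$, the supremum in (16) is attained at $n$. Since $G_n'>0$, the function $\kappa$ has a kink at every $\nu_n$. At $\nu=1$ the supremum is approached as $n\to\infty$, and $\kappa=1-1/p$.

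For $p=2$ this gives $\ln\rho\sim-2\lambda^2$ at $\nu=1$, and $\ln\rho\sim-4^\nu\lambda^2$ for $\nu\ge\nu_1=3/2$. The next transition is at $\nu_2=\frac32-\frac12\log_2\frac{1+\sqrt5}2$.

## V. Conclusion

Two finer questions remain open. We have shown that $\Phi$ is nonconstant for each $\nu<1$ when $p$ is large, and for each $p$ when $\nu$ is sufficiently negative. We have not decided whether it is nonconstant in all cases, in particular for $p=2$ and $0<\nu<1$. For $\nu\ge1$ we have found the exact rate of decay, but not the subleading factors.

The tails of the Gaussian ensemble arise in two different ways.

- For $\nu<1$, eigenvalues of size $\lambda$ come from typical blocks of about $\lambda^{1/(1-\nu)}$ points. Formula (10) proves the exponent predicted in [1] for the density itself, extends it to all $p$ and all $\nu<1$, and holds throughout the window $1\ll|\lambda|\ll N^{1-\nu}$.

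- For $\nu\ge1$, the rate of decay is set by rare blocks, whose optimal size grows in steps and diverges as $\nu\downarrow1$. Here the translation-invariant model is no longer a guide. At $\nu=1$, its level-$\gamma$ eigenvalue has variance of order $\gamma$ and weight of order $p^{-\gamma}$, which gives an exponential tail. With independent blocks, the tail (16) is Gaussian.

For the Bernoulli networks, the large eigenvalues come from single rare nodes that link all their sub-blocks. Formula (3) gives the exponent $\chi(\mu)=2+\mu$ and both tail amplitudes.

## References

[1] V. A. Avetisov, A. V. Chertovich, S. K. Nechaev, O. A. Vasilyev, J. Stat. Mech. P07008 (2009); arXiv:0811.4518.

[2] A. T. Ogielski, D. L. Stein, Phys. Rev. Lett. **55**, 1634 (1985).

[3] B. Gutkin, V. Al. Osipov, *Spectral problem of block-rectangular hierarchical matrices*, arXiv:1011.0029.

[4] V. A. Avetisov, A. Kh. Bikulov, S. K. Nechaev, J. Phys. A **42**, 075001 (2009); arXiv:0805.3543.

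[5] A. Bendikov, P. Krupski, *On the spectrum of the hierarchical Laplacian*, arXiv:1308.4883.

[6] A. Bendikov, A. Braverman, J. Pike, *Poisson statistics of eigenvalues in the hierarchical Dyson model*, arXiv:1510.05312.

[7] S. Kuttruf, P. Müller, *Lifshits tails in the hierarchical Anderson model*, arXiv:1101.4468.

[8] P. von Soosten, S. Warzel, *Singular spectrum and recent results on hierarchical operators*, arXiv:1705.04884.

[9] F. Klopp, Commun. Math. Phys. **167**, 553 (1995).

[10] P. D. Hislop, F. Klopp, J. Funct. Anal. **195**, 12 (2002).

[11] P. D. Hislop, P. Müller, *A lower bound for the density of states of the lattice Anderson model*, arXiv:0705.1707.

[12] J.-M. Combes, F. Germinet, A. Klein, *Lifshitz tails estimate for the density of states of the Anderson model*, arXiv:1008.4817.

[13] J. Kigami, M. L. Lapidus, Commun. Math. Phys. **158**, 93 (1993).

[14] G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, Lecture Notes in Math. **1206**, 167 (Springer, 1986).
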